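# Exactly classical thermal states and the entanglement temperature of bosonic Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the temperatures at which the canonical ensemble of the two-site Bose-Hubbard Hamiltonian is a statistical mixture of coherent states. Such a description is known to emerge as $N\to\infty$ at temperatures proportional to the atom number $N$. We prove that it is *exact*, for every $N$, above a temperature that does not grow with $N$ at fixed mean-field coupling. Below a comparable temperature the atoms are entangled. The two bounds agree up to universal factors for all repulsive and attractive couplings. They agree to leading order for weak coupling and, at large $N$, for strong attraction. The exact representation extends to any number of modes. We also prove that the full $N$-body state approaches its classical limit as $1/N$ in trace norm, with an explicit coefficient valid for all parameters.

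## I. Introduction

A bosonic Josephson junction holds $N$ atoms in two coupled modes. Its standard model is

$$H_{BH}=-J(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1)+\frac U2\sum_{i=1,2}\hat a_i^\dagger\hat a_i^\dagger\hat a_i\hat a_i ,$$

with dimensionless coupling $\gamma=NU/2J$. Interactions squeeze the ground state, or make it cat-like beyond the transition at $\gamma=-1$. We ask at what temperature this entanglement disappears.

Put $\beta=1/k_BT$, $\delta=\beta NJ$ and $\varepsilon=\beta N^2U/2$. Gottlieb and Schumm (GS) [1] considered $N\to\infty$ at fixed $\delta$ and $\varepsilon$. They showed that $k$-particle averages converge to those of a mixture of coherent states with weight

$$Q\propto\exp(\delta x-\varepsilon z^2/2)\tag{1}$$

on the Bloch sphere. Juliá-Díaz, Gottlieb, Martorell and Polls [2] proved that the Husimi distribution has the same limit, and found numerically that the deviations decay as $1/N$. They also pointed out that convergence of few-body averages cannot exclude $N$-body entanglement.

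Later work derived classical Gibbs measures in much greater generality [3]. For grand canonical Bose-Hubbard states, Ammari, Farhat and Petrat [4] expanded averages to all orders around the classical limit. These results are asymptotic, at temperatures that diverge with the particle number. They do not decide whether a given thermal state is entangled.

Exact statements at fixed $N$ are scarcer. Giraud, Braun and Braun [5] found the threshold $\beta U=\ln2$ for $N=2$, $J=0$. The ball of unentangled states found in Ref. [6] shrinks exponentially with $N$, so it contains the thermal state only at exponentially high temperature. Thermal entanglement has also been studied through the quantum Fisher information [7] and in harmonic systems [8].

For *distinguishable* spins, Bakshi, Liu, Moitra and Tang [9] proved separability above a size-independent temperature. Their theorem has been sharpened and extended to long-range interactions [10,11]. It does not carry over to bosons, because symmetrization creates entanglement: it turns $|\!\uparrow\downarrow\rangle$ into a Bell state. In other symmetry sectors, Gibbs states can stay entangled at all temperatures [12].

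Here we locate the entanglement temperature of the junction, up to universal factors, for all $N$, $J$ and $U$. For $|\gamma|\sim1$ it is of order $J$. The thermal state is therefore exactly a mixture of coherent states down to temperatures a factor of order $N$ below the regime of Refs. [1,2].

Section II fixes the notation. Section III states the main theorem, and Sec. IV compares the thermal state with the GS mixture. Section V is a summary. The proofs are in the appendices.

## II. The two-site model

### A. Pseudo-spin form

Let $\hat J_x,\hat J_y,\hat J_z$ be the usual pseudo-spin operators, of spin $N/2$. Up to a constant, the Hamiltonian and its thermal state are

$$H=-2J\hat J_x+U\hat J_z^2,\qquad \rho=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}.$$

We take $N\ge2$ and $J>0$, and define

$$g=\frac{(N-1)|U|}{2J},\qquad \Lambda=\delta+|\varepsilon| .$$

Thus $g=(1-1/N)|\gamma|$.

### B. Coherent states and classical states

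A unit vector $v\in\mathbb C^2$ has a Bloch vector $(x,y,z)$ and defines the coherent state $\Pi_v=|v^{\otimes N}\rangle\langle v^{\otimes N}|$. We call an operator *classical* if it equals $\int\Pi_v\,d\mu(v)$ for a positive measure $\mu$. Every product vector in the symmetric subspace is coherent. Hence a bosonic state is classical exactly when its atoms are fully separable, and otherwise it is *entangled*.

With $dv$ the uniform probability measure and $D$ the dimension of the $N$-boson space, we write

$$\mathrm{Op}(p)=D\int p(v)\,\Pi_v\,dv .$$

Completeness gives $\mathrm{Op}(1)=1$. It follows that $\|\mathrm{Op}(p)\|\le\|p\|$, where $\|p\|$ is the supremum norm.

## III. The entanglement temperature

**Theorem 1.** *The following hold for every $N\ge2$.*

*(a) For either sign of $U$, $\rho$ is classical if $g\,(e^{2\beta J}-1)\le 1/500$.*

*(b) For $U>0$, $\rho$ is entangled if*
$$g\sinh\big(2\beta J\sqrt{1+g}\big)>2\sqrt{1+g}.$$

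*(c) For $U<0$, put $a=(N+2)\beta|U|$. Then $\rho$ is classical if*
$$\beta J\,(2+a)\,e^{a/2+2\sqrt a}\le 1/90 .$$

*(d) For $U<0$, put $\Omega=\sqrt{1+g^2}$. Then $\rho$ is entangled if $e^{2\beta J\Omega}\ge110\,\Omega^3/g$.*

Let $\beta_-$ be the infimum of the $\beta$ at which $\rho$ is entangled. Let $\beta_+\ge\beta_-$ be the supremum of those at which it is classical.

### A. Repulsive interactions

For $t>0$ and $c\ge1$ we have $\sinh ct\ge c\sinh t>c\,(e^t-1)/2$. Parts (a) and (b) therefore give

$$\ln\Big(1+\frac1{500g}\Big)\le 2J\beta_-\le2J\beta_+\le\ln\Big(1+\frac4g\Big).\tag{2}$$

The entanglement temperature is of order $NU$ for strong repulsion. For weak repulsion, $2J\beta_\pm=\ln(1/g)+O(1)$, uniformly in $N$.

The condition in (b) is equivalent to $(1+g)^{-1/2}\coth(\beta J\sqrt{1+g})<1$. This is the criterion for number squeezing in the harmonic (Bogoliubov) approximation, with $g$ in place of $\gamma$. Part (b) shows that this large-$N$ criterion guarantees entanglement at every $N$.

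### B. Attractive interactions

For large $g$ we use $\beta J\le a/2g$ in (c). Together with (d), this gives

$$(N+2)|U|\,\beta_-\ge2\ln g-O\big(\sqrt{\ln g}\big),\qquad (N-1)|U|\,\beta_+\le2\ln g+O(1).\tag{3}$$

When $N$ and $g$ are both large, the entanglement temperature is thus asymptotic to $N|U|/(2k_B\ln g)$. For small $g$, parts (a) and (d) again give $2J\beta_\pm=\ln(1/g)+O(1)$.

Combining (d) with (a) for bounded $g$, and with (3) for large $g$, we obtain universal constants $C_1,C_2>0$ such that

$$C_1\frac{\ln(g+1/g)}{1+g}\le J\beta_-\le J\beta_+\le C_2\frac{\ln(g+1/g)}{1+g}.\tag{4}$$

In particular, the entanglement temperature neither vanishes nor diverges at the transition $\gamma=-1$.

## IV. Comparison with the classical limit

### A. The exact weight

The proof of (a) constructs the mixture. When $\Lambda/N$ is below a small universal constant, it gives $\rho=\mathrm{Op}(P)$ with

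$$P\propto\exp\Big[\delta x-\frac{\varepsilon z^2}2+O\Big(\frac{\Lambda+\Lambda^2}N\Big)\Big],\tag{5}$$

uniformly on the sphere. In this range, all finite-$N$ corrections amount to a change of the positive weight (1).

### B. Distance from the GS mixture

Let $\rho_{GS}\propto\mathrm{Op}(Q)$ be the normalized GS mixture. As in Ref. [2], let $L_1$ be the integrated absolute difference between the normalized Husimi distribution of $\rho$ and the normalized weight (1).

**Theorem 2.** *For all $N\ge2$, $J>0$, $U$ and $T>0$,*

$$\mathrm{Tr}\,|\rho-\rho_{GS}|\le\frac{12\Lambda}N=\frac{12\,J(1+|\gamma|)}{k_BT},\qquad L_1\le\frac{16\Lambda}N .$$

This proves the $1/N$ decay observed in Ref. [2] and extends it to all bounded $N$-body observables. At fixed $\delta$ and $\varepsilon$, a $1/N$ rate is what standard semiclassical calculus gives. The content of Theorem 2 is that the coefficient is linear in $\Lambda$. For bounded $\gamma$, the GS theory is therefore accurate whenever $k_BT\gg J$, also at $\gamma=-1$.

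The case $U=0$ shows that both the rate and the range are optimal:

- The coherence factor $\langle2\hat J_x/N\rangle$ is $(1+2/N)\delta/3+O(\delta^3)$ in $\rho$ and $\delta/3+O(\delta^3)$ in $\rho_{GS}$.
- As $N\to\infty$ at fixed $\beta J$, the probability that all atoms occupy the symmetric mode tends to $1-e^{-2\beta J}$ in $\rho$, but to $1-(1+2\beta J)^{-1}$ in $\rho_{GS}$.

## V. Summary

The thermal state of a bosonic Josephson junction is exactly classical above the temperature scale in (2) and (4), and entangled below it. At fixed $\gamma$ this scale is independent of $N$. Well above $J(1+|\gamma|)/k_B$, the GS mixture approximates the entire density matrix.

The numerical constants are not optimized, and the gap between them is large. We have not found the exact threshold at intermediate coupling or strong repulsion, and we have not shown that $\beta_-=\beta_+$.

## Appendix A: Proof of exact classicality

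We work with $M\ge2$ modes and put $n=N+M$, so that $D=\binom{n-1}{N}\le2^n$. Functions of $v$ are extended to $\mathbb C^M\setminus\{0\}$ so as to be invariant under complex rescaling. For a traceless matrix $A$, put $\hat A=\sum A_{ij}\hat a_i^\dagger\hat a_j$ and $\langle A\rangle=\langle v,Av\rangle/|v|^2$.

We expand the *logarithm* of the weight to order $n$. Its exponential is positive, and the error is small enough to be absorbed. A weight is also shown to be positive by expanding its logarithm in Ref. [13], for lattice spins. Truncation at an order proportional to $N$ is familiar from analytic semiclassics [14].

### 1. Calculus of weights

Let $\det G=1$. The map $v\mapsto Gv/|Gv|$ has Jacobian $|Gv|^{-2M}$ on projective space. Hence

$$G^{\otimes N}\mathrm{Op}(p)\,G^{\dagger\otimes N}=\mathrm{Op}\big(|G^{-1}v|^{-2n}\,p(G^{-1}v)\big).\tag{A1}$$

Such conjugations preserve classicality. Setting $G=e^{\zeta A}$ and applying $\partial/\partial\zeta$ at $0$ gives a rule of the type introduced in Ref. [15]:

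$$\hat A\,\mathrm{Op}(p)=\mathrm{Op}(L_Ap),\qquad L_A=n\langle A\rangle-X_A,\qquad X_A=\sum_j(Av)_j\frac{\partial}{\partial v_j}.$$

With $\phi_A=n\langle A\rangle-X_AF$, we have

$$L_Ae^F=\phi_Ae^F,\qquad L_A^2e^F=(\phi_A^2-X_A\phi_A)\,e^F.\tag{A2}$$

For $G$ near $1$, let $S_G=\langle G^{-1}\rangle^{-n}$. Direct differentiation gives $\partial_tS_{e^{tA}G}|_{t=0}=L_AS_G$. Thus $L_{A_1}\cdots L_{A_k}1$ is the mixed derivative at $0$ of $S_{e^{t_1A_1}\cdots e^{t_kA_k}}$. Since $\overline{S_G}=S_{G^\dagger}$,

$$\overline{L_{A_1}\cdots L_{A_k}1}=L_{A_k^\dagger}\cdots L_{A_1^\dagger}1.\tag{A3}$$

Let $\mathcal P_d$ consist of the functions $q(v,\bar v)/|v|^{2d}$, with $q$ homogeneous of degree $d$ in each of $v$ and $\bar v$. Then $X_A\mathcal P_d\subset\mathcal P_{d+1}$, and

$$\|X_Ap\|\le2d\,\|A\|\,\|p\|\qquad(p\in\mathcal P_d).\tag{A4}$$

Indeed, at a unit vector $v$ we have $X_Ap=\frac12(\partial_\xi-i\partial_{i\xi})p$. These are real directional derivatives, with $\xi=Av-\langle A\rangle v\perp v$ and $|\xi|\le\|A\|$. On a great circle, $p$ is a trigonometric polynomial of degree at most $2d$. Bernstein's inequality [16] bounds its derivative by $2d\|p\|$.

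### 2. A positivity criterion

The first lemma is a crude $M$-mode version of the ball of Ref. [6].

**Lemma 1.** *Every Hermitian $B$ equals $\mathrm{Op}(p)$ for a real $p$ with $\|p\|\le6^n\|B\|$.*

**Proof.** Put $q_B(v)=\mathrm{Tr}\,B\Pi_v$ and $\mathcal F(B)=\mathrm{Op}(q_B)$. The integral $\int\Pi_v\otimes\Pi_v\,dv$ is the $2N$-particle symmetrizer divided by its rank. Sort the permutations by the number $k$ of particles exchanged between the two factors. Each contributes the squared Hilbert-Schmidt norm of the $k$-particle partial trace of $B$. Keeping only $k=N$, which is a fraction $\binom{2N}N^{-1}$ of the permutations, gives

$$\mathrm{Tr}\,B^\dagger\mathcal F(B)=D\int|q_B|^2dv\ge\binom{2N+M-1}{N}^{-1}\|B\|_{HS}^2\ge4^{-n}\|B\|_{HS}^2.$$

Take $p=q_{\mathcal F^{-1}B}$. It is real, and $\|p\|\le4^n\sqrt D\,\|B\|\le6^n\|B\|$. ∎

**Lemma 2.** *Let $B(\lambda)$ be entire, and suppose that $B(\lambda)=\mathrm{Op}(\exp\sum_{k\ge1}\lambda^kF_k)$ order by order in $\lambda$, with real continuous $F_k$. Suppose that, for some $R\ge11$,*

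$$\sum_{k=1}^nR^k\|F_k\|\le\frac n2,\qquad\max_{|\lambda|=R}\|B(\lambda)\|\le e^{n/2}.$$

*Then $B(1)=\mathrm{Op}\big(e^{F_1+\dots+F_n}(1+\omega)\big)$, with $\omega$ real and $\|\omega\|\le\frac2R(\frac{11}R)^n$. Moreover, $B(1)+W$ is classical for every Hermitian $W$ with $\|W\|\le e^{-3n}$.*

**Proof.** The entire function $E(\lambda)=B(\lambda)-\mathrm{Op}(\exp\sum_{k\le n}\lambda^kF_k)$ vanishes to order $n+1$ at $0$. Its norm on $|\lambda|=R$ is at most $2e^{n/2}$. The Schwarz lemma gives $\|E(1)\|\le2e^{n/2}R^{-n-1}$.

The operator $E(1)$ is Hermitian, and $|F_1+\dots+F_n|\le n/22$. Lemma 1 and $6e^{1/2+1/22}<11$ give the bound on $\omega$. Adding $W$ changes $\omega$ by at most $(6e^{1/22-3})^n<1/3$, so the weight stays positive. ∎

### 3. Any number of modes

Up to a constant, every $N$-boson Hamiltonian with two-body interactions can be written as

$$H=\hat h+\sum_\alpha u_\alpha\hat A_\alpha^2,$$

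with real $u_\alpha$ and traceless Hermitian $h$ and $A_\alpha$. Put $A_\alpha(t)=e^{th}A_\alpha e^{-th}$ and

$$\eta(t)=n\sum_\alpha|u_\alpha|\int_{-\beta/2}^t\|A_\alpha(t')\|^2dt',\qquad\eta=\eta(\beta/2).$$

**Theorem 3.** *For any $N$ and $M$, if $\eta\le1/500$, then $e^{-\beta H}=\mathrm{Op}(P)$ with $P>0$.*

**Proof.** Let $B(t,\lambda)$ solve

$$\partial_tB=-\lambda\sum_\alpha u_\alpha\hat A_\alpha(t)^2B,\qquad B(-\beta/2,\lambda)=1,$$

and put $B(\lambda)=B(\beta/2,\lambda)$. Then $e^{-\beta H}=e^{-\beta\hat h/2}B(1)e^{-\beta\hat h/2}$ and $\|B(\lambda)\|\le e^{|\lambda|n\eta}$.

Replacing each $\hat A$ by $L_A$ in the Dyson series gives a formal weight $e^F$, with $F=\sum_{k\ge1}\lambda^kF_k(t)$. The $F_k(\beta/2)$ are real, by (A3) and $A_\alpha(t)^\dagger=A_\alpha(-t)$. By (A2),

$$\partial_tF_{k+1}=-\sum_\alpha u_\alpha\Big(\sum_{i+j=k}\phi_{\alpha,i}\phi_{\alpha,j}-X_{A_\alpha(t)}\phi_{\alpha,k}\Big),\tag{A5}$$

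where $\phi_{\alpha,0}=n\langle A_\alpha(t)\rangle$ and $\phi_{\alpha,k}=-X_{A_\alpha(t)}F_k$ for $k\ge1$. By induction, $F_k\in\mathcal P_{2k}$ and $\phi_{\alpha,k}\in\mathcal P_{2k+1}$.

Define $c_0=1$ and $c_{k+1}=4\sum_{i+j=k}c_ic_j+16c_k$. We claim that

$$\|F_k(t)\|\le\frac{n\,c_k}{4k}\,\eta(t)^k\qquad(1\le k\le n).$$

Assume this up to some $k$ with $0\le k<n$. By (A4), $\|\phi_{\alpha,j}\|\le n\|A_\alpha(t)\|c_j\eta(t)^j$ for $j\le k$; for $j=0$ this is immediate. Using (A4) again, with $2(2k+1)\le4n$, we find from (A5) that

$$\|\partial_tF_{k+1}\|\le\tfrac14\,n\,c_{k+1}\,\dot\eta(t)\,\eta(t)^k.$$

Integration proves the claim.

The partial sums $\Sigma_K=\sum_{k\le K}c_k42^{-k}$ obey $\Sigma_{K+1}\le1+(4\Sigma_K^2+16\Sigma_K)/42$. Hence $\Sigma_K\le3$ for all $K$. Lemma 2 therefore applies with $R=1/(42\eta)\ge11$. Finally, (A1) gives

$$P(v)=\langle e^{\beta h}\rangle^{-n}\,\big[e^{F_1+\dots+F_n}(1+\omega)\big](e^{\beta h/2}v)>0.\qquad∎\tag{A6}$$

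For the junction, $h=-J\sigma_x$, $A=\sigma_z/2$ and $\|A(t)\|=\frac12e^{2J|t|}$. Therefore

$$\eta=\frac{(N+2)|U|}{8J}(e^{2\beta J}-1)\le g\,(e^{2\beta J}-1),$$

which proves Theorem 1(a).

To obtain (5), note that $\eta=O(\Lambda/N)$ when $\Lambda/N$ is small. Up to errors $O((\Lambda+\Lambda^2)/N)$, the logarithm of the prefactor in (A6) is $\delta x$, and $F_1$ equals $-\varepsilon z^2/2$ by (A5). The remaining terms are $O(n\eta^2+\eta)$.

Theorem 3 also covers the Bose-Hubbard model on any graph with $M$ sites. A discrete Fourier transform in the site label writes the on-site interaction with $\|A_\alpha\|\le1$ and $\sum|u_\alpha|\le|U|$. If $h$ has spectral width $E_h$, the thermal state is thus classical whenever $(N+M)|U|(e^{\beta E_h}-1)\le E_h/500$.

## Appendix B: Proof of classicality for strong attraction

We prove Theorem 1(c). Here $n=N+2$, $u=-U>0$ and $a=n\beta u$.

### 1. Separating a static field

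Expand $e^{-\beta H}$ in the hopping term $J(\hat J_++\hat J_-)$. Each term is a path $m(t)$ of eigenvalues of $\hat J_z$ on $[-\beta/2,\beta/2]$, with jumps $q_i=\pm1$ at times $t_i$. Its weight is positive and contains the factor $\exp(u\int m^2dt)$.

Let $\mu$ be the time average of $m$, and $\bar m$ the mean of its two endpoint values. Then $\beta\mu=\beta\bar m-\sum q_it_i$. Let

$$K(t,t')=\beta^{-1}\big(\tfrac\beta2+\min(t,t')\big)\big(\tfrac\beta2-\max(t,t')\big)$$

be the covariance of a Brownian bridge $b(t)$. The function $\psi(t)=\sum_jq_jK(t,t_j)$ vanishes at the endpoints and satisfies $\dot\psi=\mu-m$. Hence

$$\int(m-\mu)^2dt=\sum_{i,j}q_iq_jK(t_i,t_j)\le N\sum_iK(t_i,t_i).\tag{B1}$$

The inequality holds because $\psi(t)/K(t,t)$ is the difference between the averages of $m$ after and before $t$.

Let $\pi(f)$ be the centered Gaussian density of variance $2u/\beta$, so that $e^{u\beta\mu^2}=\int\pi(f)e^{\beta f\mu}df$. With $\varphi(t)=ft+\sqrt{2u}\,b(t)$, we obtain

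$$e^{-\beta H}=\int\pi(f)\,e^{\beta f\hat J_z/2}B_f(1)\,e^{\beta f\hat J_z/2}\,df,\tag{B2}$$

$$B_f(\lambda)=\sum_k(\lambda J)^k\sum_{q_1,\dots,q_k}\int_{t_1>\dots>t_k}\mathbb E\big[e^{-\sum q_i\varphi(t_i)}\big]\,\hat J_{q_1}\cdots\hat J_{q_k}\,d^kt .$$

Set

$$\Delta=4\sqrt a/\beta,\qquad f_*=nu+\Delta,\qquad\kappa=\beta Je^{\beta f_*/2},\qquad r=e\,(2+a)\,\kappa.$$

The hypothesis of (c) implies $r\le1/33$. Since $K(t,t)\le\beta/2-|t|$,

$$|ft|+nu\,K(t,t)\le\beta f_*/2\qquad(|f|\le f_*).\tag{B3}$$

### 2. Fields $|f|\le f_*$

By (B1) and (B3), $B_f(\lambda)$ is dominated entrywise by $e^{2|\lambda|\kappa\hat J_x}$. Hence $\|B_f(\lambda)\|\le e^{|\lambda|N\kappa}$.

The formal weight of $B_f$ is $\mathbb E\,S_G$, where $G$ is the time-ordered exponential of $\lambda J(\sigma_+e^{-\varphi}+\sigma_-e^{\varphi})$. Its coefficients are real, by (A3) and the symmetry $(t_i,q_i)\to(-t_i,-q_i)$. Write $S_G=e^{nY}$, with $Y=-\ln\langle G^{-1}\rangle=\sum\lambda^kY_k$. The coefficients of $\ln\mathbb E\,S_G$ are then sums of joint cumulants:

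$$F_k=\sum_{p=1}^k\frac{n^p}{p!}\sum_{k_1+\dots+k_p=k}\mathrm{cum}(Y_{k_1},\dots,Y_{k_p}).$$

The $k$th coefficient of $\langle G^{-1}\rangle$ is an integral of exponentials $e^{-\sum_{l\le k}q_l\varphi(t_l)}$ against a complex measure. That measure has total variation at most $(\beta J)^k$, because $\sum_q|\langle\sigma_{q_1}\cdots\sigma_{q_k}\rangle|\le1$. Expanding the logarithm shows that $Y_k$ has the same form, with total variation at most $(2\beta J)^k/k$.

For jointly Gaussian $\Phi_i$ with covariances $c_{ij}$,

$$\mathrm{cum}(e^{\Phi_1},\dots,e^{\Phi_p})=\prod_i\mathbb Ee^{\Phi_i}\sum_{\text{connected graphs}}\ \prod_{\text{edges}}(e^{c_{ij}}-1).$$

Every connected graph contains a spanning tree. As usual in cluster expansions, the modulus is therefore at most

$$\Big[e^{\sum_{i<j}|c_{ij}|}\prod_i\mathbb Ee^{\Phi_i}\Big]\sum_{\text{trees}}\ \prod_{\text{edges}}|c_{ij}| .$$

In our case $\Phi_i$ contains $k_i$ of the $k$ jumps. Since $0\le K(t,t')\le K(t,t)$, the bracket is at most $\exp\sum_l\big(|ft_l|+ku\,K(t_l,t_l)\big)$. For $k\le n$, (B3) bounds this by $e^{k\beta f_*/2}$.

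Also $|c_{ij}|\le k_ik_j\,a/2n$, and Cayley's formula gives $\sum_{\text{trees}}\prod_{\text{edges}}k_ik_j=k^{p-2}\prod_ik_i$. Using $k^{p-2}/p!\le e^k$, we find for $k\le n$

$$\|F_k\|\le n\,(2\kappa)^k\sum_{p=1}^k\binom{k-1}{p-1}\Big(\frac a2\Big)^{p-1}\frac{k^{p-2}}{p!}\le n\,r^k .$$

Lemma 2 thus applies to $B_f$ with $R=1/(3r)\ge11$.

### 3. Fields $|f|>f_*$

Write each $f\ge f_*$ as $f_0+j\Delta$, with $f_0\in[nu,f_*)$ and $j\ge1$. The contribution of a path to the integrand of (B2) depends on $f$ only through $\exp[-\beta(f-2u\mu)^2/4u]$. Since $2u\mu\le f_0$, its value at $f_0+j\Delta$ is at most $e^{-\beta j^2\Delta^2/4u}=e^{-4nj^2}$ times its value at $f_0$.

Add the terms with $j\ge1$ to the term at $f_0$. This replaces $B_{f_0}(1)$ by $B_{f_0}(1)+W$, where $W$ is real symmetric and $0\le W\le2e^{-4n}B_{f_0}(1)$ entrywise. Hence $\|W\|\le2e^{-7n/2}\le e^{-3n}$, and Lemma 2 shows that the sum is classical.

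Negative fields are treated symmetrically. So (B2) is an integral of classical operators. ∎

## Appendix C: Proof of entanglement at lower temperatures

We set $J=1$. For any two orthonormal modes, let $|k\rangle$ be the Fock state with $k$ atoms in the second mode. Put

$$r_{kl}=\langle k|\rho|l\rangle\Big/\sqrt{\tbinom Nk\tbinom Nl}.$$

For a coherent state, $|r_{02}|=r_{11}=|v_1|^{2N-2}|v_2|^2$. Every classical state therefore satisfies

$$|r_{02}|\le r_{11}.\tag{C1}$$

### 1. Repulsive interactions: Theorem 1(b)

Let $|+\rangle$ be the coherent state along $x$, and define

$$\langle X;Y\rangle=\frac{\langle+|Xe^{-tH}Y|+\rangle}{\langle+|e^{-tH}|+\rangle},\qquad V=\langle\hat J_z^2;1\rangle,\qquad C=\langle\hat J_z;\hat J_z\rangle>0,$$

$$b=\frac{N-4V}{N-1},\qquad c=\frac{4C}N.$$

In the symmetric and antisymmetric modes,

$$\hat J_z|+\rangle=\tfrac12\sqrt N\,|1\rangle,\qquad(\hat J_z^2-\tfrac N4)|+\rangle=\tfrac14\sqrt{2N(N-1)}\,|2\rangle.$$

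At $t=\beta$ this gives $r_{11}/r_{00}=c/N$ and $r_{02}/r_{00}=-b/N$. It suffices to show that $b>c$.

*Step 1: two correlation inequalities.* We claim that

$$\langle\hat J_z^4;1\rangle\ge3V^2-\tfrac12V,\qquad\langle\hat J_z^3;\hat J_z\rangle\ge3VC-\tfrac12C.\tag{C2}$$

The argument uses the half-plane method of Ref. [17]. Put $\hat k=\hat J_z+N/2$ and $\Phi(\zeta,\xi)=\langle+|\zeta^{\hat k}e^{-tH}\xi^{\hat k}|+\rangle$.

Fix $\xi$ with $\mathrm{Im}\,\xi<0$. At $t=0$ we have $\Phi\propto(1+\zeta\xi)^N$, whose $N$ zeros in $\zeta$ lie in the lower half-plane. Both Trotter factors preserve this property:

- The hopping factor acts on $\zeta$ by a real Möbius map of determinant one.
- The interaction factor multiplies the coefficient of $\zeta^k$ by $\mu_k=e^{-\tau U(k-N/2)^2}$. By Laguerre's theorem, $\sum\binom Nk\mu_k\zeta^k$ has only negative zeros. By Szegő's composition theorem, the new zeros are then positive multiples of points of any closed half-plane containing the old ones. See Ref. [16] for both theorems.

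By Hurwitz's theorem, $\Phi\ne0$ when $\mathrm{Im}\,\zeta>0>\mathrm{Im}\,\xi$. Letting $\xi\to1$ and using positivity of the coefficients gives $\Phi(\zeta,1)\propto\prod_{i=1}^N(\zeta+\zeta_i)$, with all $\zeta_i>0$.

Put $p_i=\zeta/(\zeta+\zeta_i)$. At $\xi=1$ we have $\zeta\partial_\zeta\ln\Phi=\sum p_i$. The rational function $\partial_\xi\ln\Phi|_{\xi=1}$ is bounded at infinity. It has nonnegative imaginary part for $\mathrm{Im}\,\zeta>0$, because the zeros in $\xi$ then lie in the closed upper half-plane. Its poles are therefore simple with negative residues, so it too is a constant plus a nonnegative combination of the $p_i$.

At $\zeta=1$,

$$(\zeta\partial_\zeta)^3p_i=p_i(1-p_i)\big[1-6p_i(1-p_i)\big]\ge-\tfrac12\,\zeta\partial_\zeta p_i .$$

Applied to the two logarithmic derivatives, this bounds the corresponding fourth cumulants below by $-V/2$ and $-C/2$. Odd moments vanish by symmetry, so (C2) follows.

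*Step 2: differential inequalities.* Differentiating the definitions gives

$$\dot V=N-4V-U\big(\langle\hat J_z^4;1\rangle-V^2\big),\qquad\dot C=-2C-U\big(\langle\hat J_z^3;\hat J_z\rangle-VC\big).$$

Also $UV=N-\partial_t\ln\langle+|e^{-tH}|+\rangle$ is nonincreasing, by log-convexity. Hence $b$ is nondecreasing, with $b(0)=0$.

The matrix $e^{-tH}$ is symmetric with nonnegative entries in the $\hat J_z$ basis, so Cauchy-Schwarz gives $C\le V$. If $b(\beta)\ge1$, then $V\le1/4$ and $c\le1/N<b$, and we are done.

Otherwise $0\le b<1$ on $[0,\beta]$. We have $U(2V-\frac12)=g(1-b)$ and $4V/(N-1)\ge1-b$. Then (C2) gives

$$\dot b\ge g(1-b)^2-4b,\qquad\dot c\le-\big[2+g(1-b)\big]c.$$

In particular, $s=b/c$ is strictly increasing. With $q=1/c$,

$$\dot s\ge gq-(2+g)s,\qquad\dot q\ge(2+g)q-gs,\qquad s(0)=0,\quad q(0)=1.$$

Put $\omega=2\sqrt{1+g}$ and define $t_B$ by $g\sinh\omega t_B=\omega$. The functions

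$$\alpha_1(\tau)=\cosh\omega\tau-\frac{2+g}\omega\sinh\omega\tau,\qquad\alpha_2(\tau)=\frac g\omega\sinh\omega\tau$$

are nonnegative on $[0,t_B]$. They obey $\alpha_1'=-(2+g)\alpha_1-g\alpha_2$ and $\alpha_2'=g\alpha_1+(2+g)\alpha_2$.

The hypothesis says that $\beta>t_B$. The combination $\alpha_1(t_B-t)s(t)+\alpha_2(t_B-t)q(t)$ is nondecreasing on $[0,t_B]$. Therefore $s(\beta)>s(t_B)\ge\alpha_2(t_B)=1$. ∎

### 2. Attractive interactions: Theorem 1(d)

Now use the two site modes. The $(0,1)$ entry of $[H,\rho]=0$ reads

$$(N-1)(r_{11}-r_{02})=r_{00}-2g\,r_{01}-r_{11}.$$

Positivity of $\rho$ gives $r_{11}\ge r_{01}^2/r_{00}$. Hence (C1) fails if $r_{01}/r_{00}>s$, where $s=\Omega-g=1/(\Omega+g)$ is the positive root of $1-2gs-s^2$.

Represent the atoms as $N$ spins, with $H=-\sum_i\sigma_i^x-\frac{|U|}2\sum_{i<j}\sigma_i^z\sigma_j^z$ up to a constant. Expanding in spin flips gives a probability measure on paths that start and end with all spins up. Let $\nu(t)$ be the fraction of spins $2,\dots,N$ that point down at time $t$.

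Given the paths of those spins, spin 1 evolves with generator $\sigma_x+g(1-2\nu)\sigma_z$. The ratio $\chi\ge0$ of its down and up amplitudes solves

$$\dot\chi=1-\chi^2-2g\chi+4g\nu\chi,\qquad\chi(0)=0,\tag{C3}$$

and $r_{01}/r_{00}=\mathbb E\chi(\beta)$. The solution for $\nu=0$ is $\chi_0=\tanh\Omega t/(\Omega+g\tanh\Omega t)$. It satisfies $s\tanh\Omega t\le\chi_0\le s$, and $\chi\ge\chi_0$ by comparison.

Conditionally on the other spins, spin 1 is down at time $t$ with probability $\chi\tilde\chi/(1+\chi\tilde\chi)$. Here $\tilde\chi\ge\chi_0(\beta-t)$ is the same ratio propagated backward from $\beta$. All spins have the same law, so

$$\mathbb E\nu(t)\ge\tfrac12\chi_0(t)\,\chi_0(\beta-t).$$

Next define

$$\chi_1(t)=4g\int_0^te^{-3\Omega(t-t')}\nu(t')\chi_0(t')\,dt'\le\frac{4gs}{3\Omega}\le\Omega .$$

Since $2g+2\chi_0+\chi_1\le3\Omega$, the function $\chi_0+\chi_1$ is a subsolution of (C3). Hence $\chi\ge\chi_0+\chi_1$.

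The hypothesis implies $\Omega\beta\ge2$, because $\Omega^3/g\ge2$. Keep only $\beta-t'\le1/\Omega$ in the integral, and use $\tanh\tau\ge\tau\tanh1$ on $[0,1]$. With $s\ge1/(2\Omega)$, this gives

$$\mathbb E\chi_1(\beta)\ge\frac{2gs^3\tanh^31}{\Omega}\int_0^1\tau e^{-3\tau}d\tau\ge\frac{gs^3}{13\,\Omega}\ge\frac{gs}{52\,\Omega^3}.$$

Finally, $\chi_0(\beta)\ge s(1-2e^{-2\Omega\beta})\ge s-gs/(55\,\Omega^3)$. Thus $\mathbb E\chi(\beta)>s$. ∎

## Appendix D: Proof of the uniform convergence rate

We prove Theorem 2. Put $w=\delta x-\varepsilon z^2/2$, and let $\mu$ be the probability measure proportional to $e^wdv$. On the Bloch sphere, the gradient and Hessian of $w$ have norm at most $\Lambda$. For $p\ge1$, integration by parts gives

$$\int|\nabla w|^{2p}d\mu=-\int\mathrm{div}\big(|\nabla w|^{2p-2}\nabla w\big)d\mu\le2p\Lambda\int|\nabla w|^{2p-2}d\mu .$$

Hölder's inequality then yields

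$$\big\||\nabla w|^2\big\|_{L^p(\mu)}\le2p\Lambda.\tag{D1}$$

Write $X_j=X_{\sigma_j/2}$ and $\mathbf x=(x,y,z)$. The Pauli algebra gives

$$X_jf=\tfrac12\big[\nabla x_j\cdot\nabla f+i\,\mathbf x\cdot(\nabla f\times\nabla x_j)\big].$$

Hence $|X_zw|\le\frac12|\nabla w|$ and $\delta X_xw-\varepsilon zX_zw=\frac12|\nabla w|^2$. Since $X_zw\in\mathcal P_3$, (A4) gives $|X_z^2w|\le3\Lambda/2$.

We have $\beta H=-2\delta\hat J_x/N+2\varepsilon\hat J_z^2/N^2$. By (A2), $(\partial_t+\beta H)\,\mathrm{Op}(e^{tw})=\mathrm{Op}(\mathcal E_te^{tw})$, where

$$\begin{aligned}\mathcal E_t={}&\frac tN|\nabla w|^2+\frac{2\varepsilon t}{N^2}\big[t(X_zw)^2+X_z^2w-2zX_zw\big]\\&-\frac{2\delta x}N+\frac{\varepsilon}{2N^2}\big[(4N+4)z^2-(N+2)(1-z^2)\big].\end{aligned}$$

We may assume $\Lambda\le N/6$, since otherwise the trace-norm bound is trivial. For $0<t\le1$ we then have

$$|\mathcal E_t|\le\frac{13\,t}{12N}|\nabla w|^2+\frac{23\,\Lambda}{6N}.$$

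By (D1), $\|\mathcal E_t\|_{L^{1/t}(\mu)}\le6\Lambda/N$.

Duhamel's formula gives

$$\mathrm{Op}(e^w)-e^{-\beta H}=\int_0^1e^{-(1-t)\beta H}\,\mathrm{Op}(\mathcal E_te^{tw})\,dt.$$

Interpolating between $p=1$ and $p=\infty$ gives the Schatten-norm bound $\|\mathrm{Op}(f)\|_p^p\le D\int|f|^pdv$. Put $Z=\mathrm{Tr}\,e^{-\beta H}$ and $Z'=\mathrm{Tr}\,\mathrm{Op}(e^w)$. Hölder's inequality with exponents $1/(1-t)$ and $1/t$ bounds the trace norm of the integrand by

$$Z^{1-t}Z'^{\,t}\,\frac{6\Lambda}N\le\max(Z,Z')\,\frac{6\Lambda}N .$$

Normalizing the two operators costs at most a factor of two. This proves the first bound.

The normalized Husimi distribution of $\rho_{GS}$ is $\mathcal B_N\tilde Q$. Here $\tilde Q$ is the normalized weight (1), and $\mathcal B_k$ is the Markov operator with kernel $(k+1)|\langle v,v'\rangle|^{2k}$. On spherical harmonics of degree $\ell$, its eigenvalue is $k!(k+1)!/[(k-\ell)!(k+\ell+1)!]$ for $\ell\le k$, and zero otherwise. Consequently,

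$$\mathcal B_{k-1}-\mathcal B_k=\frac{\mathcal B_k\nabla^2}{k(k+1)}.$$

Sum over $k>N$. Since $\nabla^2\tilde Q=(\nabla^2w+|\nabla w|^2)\tilde Q$, (D1) gives

$$\|\mathcal B_N\tilde Q-\tilde Q\|_{L^1}\le\frac{\|\nabla^2\tilde Q\|_{L^1}}{N+1}\le\frac{4\Lambda}N .$$

The $L^1$ distance between the Husimi distributions of $\rho$ and $\rho_{GS}$ is at most $\mathrm{Tr}\,|\rho-\rho_{GS}|$. Hence $L_1\le16\Lambda/N$. ∎

## References

[1] A. D. Gottlieb and T. Schumm, Phys. Rev. A **79**, 063601 (2009).

[2] B. Juliá-Díaz, A. D. Gottlieb, J. Martorell, and A. Polls, *Quantum and thermal fluctuations in bosonic Josephson junctions*, arXiv preprint (July 2013).

[3] M. Lewin, P. T. Nam, and N. Rougerie, J. Éc. polytech. Math. **2**, 65 (2015); N. Rougerie, arXiv:1506.05263.

[4] Z. Ammari, S. Farhat, and S. Petrat, Doc. Math. **30**, 475 (2025).

[5] O. Giraud, P. Braun, and D. Braun, arXiv:1002.2158 and arXiv:1110.0325.

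[6] F. Bohnet-Waldraff, O. Giraud, and D. Braun, arXiv:1611.06064.

[7] M. Gabbrielli, A. Smerzi, and L. Pezzè, arXiv:1805.03139.

[8] J. Anders and A. Winter, arXiv:0705.3026.

[9] A. Bakshi, A. Liu, A. Moitra, and E. Tang, arXiv:2403.16850.

[10] H. Putterman, A. Zlokapa, and J. Cotler, arXiv:2607.28536.

[11] B. T. Kiani, arXiv:2609.30149.

[12] S. Mo, E. Altman, and S. J. Garratt, arXiv:2610.00826, and references therein.

[13] A. D. Kim, T. H. Yang, and J. Y. Lee, arXiv:2611.26626.

[14] A. Deleporte, arXiv:1901.07215.

[15] R. Gilmore, C. M. Bowden, and L. M. Narducci, Phys. Rev. A **12**, 1019 (1975).

[16] Q. I. Rahman and G. Schmeisser, *Analytic Theory of Polynomials* (Oxford University Press, 2002).

[17] J. Borcea, P. Brändén, and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).
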